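# The exact complexity of symbolic models for nonlinear time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a nonlinear time-delay system with maximal delay $\Delta$ and $m$ inputs held constant over periods of length $\tau$. Put

$$h(\varepsilon)=\frac{m\Delta}{2\tau}\cdot\frac{\log^2(1/\varepsilon)}{\log\log(1/\varepsilon)}.$$

On a bounded region, every such Lipschitz system, stable or not, has a symbolic model with at most $e^{(1+o(1))h(\varepsilon)}$ states that is sound and complete for control synthesis at precision $\varepsilon$. Under exponential incremental stability, the same size suffices for an $\varepsilon$-bisimilar model. The bound is exact, including the constant $m\Delta/2\tau$, for every smooth system started at an equilibrium with nondegenerate linearization. It is also the exact worst-case number of evaluations of the dynamics needed for robust synthesis by any method.

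## 1. Introduction

Pola, Pepe, Di Benedetto and Tabuada [1] proved that incrementally input-to-state stable ($\delta$-ISS) time-delay systems have finite approximately bisimilar models. Their aim was a general design method for nonlinear time-delay systems. Two obstacles remained: the stability assumption, and the cost of discretizing a function space.

**Previous results.** Write $L=\log(1/\varepsilon)$. The sizes below come from counting states in the cited constructions, assuming exponential incremental stability.

- The spline construction of [1] gives the bound $\exp O(\varepsilon^{-1/2}L)$. It requires differentiable dynamics and $\tau>2\Delta$. It was extended to time-varying delays in [2].
- Girard [3] uses recent input values as states. This gives $\exp O(L^2)$, the best bound I know, and depends essentially on stability.
- Without stability, sound abstractions exist for ordinary differential equations [4, 5] and for delay equations [6]. Liu [7] obtained sound and robustly complete abstractions in finite dimensions.
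- Delimpaltadakis and Gleizer [8] proved lower bounds on abstraction size for autonomous finite-dimensional systems, under an average error criterion.

**What is new.** We remove the stability assumption while obtaining completeness and a smaller size than was known for stable systems. We then prove matching lower bounds, both for models and for arbitrary algorithms. I know of no earlier complete abstraction for general nonlinear delay systems, and no earlier superpolynomial lower bound on the size of their models.

The formula has a simple interpretation. To specify the present state, one can lower the precision by a factor of about $L$ for each delay interval one goes back, at negligible extra cost. Only about $L/\log L$ intervals then need to be recorded. Each contains $m\Delta/\tau$ input values, which cost $L/2$ nats on average. The state dimension and the Lipschitz constant do not enter the leading term.

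## 2. Setting and results

Fix $\Delta,\tau>0$ and put $\alpha=\tau/\Delta$. Vectors carry the maximum norm, and $\mathcal C=C([-\Delta,0];\mathbb R^n)$ carries the supremum norm. Let $U=[-1,1]^m$ and $x_t(\theta)=x(t+\theta)$. The system is

$$\dot x(t)=f(x_t,u(t))+w(t),\qquad x_0=\xi,\qquad u(t)=u_k\in U\ \text{ on }[k\tau,(k+1)\tau). \tag{1}$$

The nominal system has $w=0$. We take the input delay of [1] to be zero, since it only shifts the labels of the transition system studied there.

A *$\delta$-solution* is a solution of (1) with $w$ measurable and $|w|\le\delta$. Let $R_\delta$ be the set of all states $x_{k\tau}$, $k\ge0$, of $\delta$-solutions. Let $\Phi(\varphi,u)$ be the nominal state at time $\tau$, starting from $\varphi$ under the constant input $u$.

**Assumption (A).** For some constants $\kappa,b\ge1$:

- $|f(\varphi,u)-f(\psi,v)|\le\kappa(\|\varphi-\psi\|+|u-v|)$ and $|f(0,0)|\le b$;
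- $\xi$ is $b$-Lipschitz, and all $1$-solutions satisfy $\|x_t\|\le b$.

For Lipschitz $\xi$, this only fixes a bounded working region. Suppose $f$ is Lipschitz on bounded sets, as in [1], and let $\operatorname{sat}$ be coordinatewise clipping to a box. The *localization*

$$f(\operatorname{sat}\circ\varphi,u)+\operatorname{sat}(\varphi(0))-\varphi(0)$$

satisfies (A) and leaves the dynamics inside the box unchanged.

For two solutions with arbitrary initial states, Gronwall's inequality gives

$$\|x_t-x'_t\|\le e^{\kappa t}\big(\|x_0-x'_0\|+t\kappa\|u-u'\|_\infty+t\|w-w'\|_\infty\big). \tag{2}$$

### Models and specifications

A *model* has a finite state set $Q$, an initial state $q_0$, finitely many labelled transitions, and an output map $H:Q\to\mathcal C$. Every state has an outgoing transition.

A *specification* is any set $P$ of sequences in $\mathcal C$. Write $P^\varepsilon$ for the set of sequences uniformly within $\varepsilon$ of a member of $P$.

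A *strategy* for a model chooses an enabled label as a function of the run so far. It *enforces* $P$ if the output sequence of every resulting run lies in $P$. A *controller* chooses $u_k$ as a function of $x_0,x_\tau,\dots,x_{k\tau}$. It *$\delta$-enforces* $P$ if $(x_{k\tau})_k\in P$ for every closed-loop $\delta$-solution.

We use three properties of a model. The first two follow the approach of [7]. The third, due to Girard and Pappas [9], is the one used in [1].

- **$\varepsilon$-sound:** for every $P$, if a strategy enforces $P$, then a controller $0$-enforces $P^\varepsilon$.
- **$\varepsilon$-complete:** for every $P$, if a controller $\varepsilon$-enforces $P$, then a strategy enforces $P^\varepsilon$.
- **$\varepsilon$-bisimilar:** there is a relation between $\mathcal C$ and $Q$ containing $(\xi,q_0)$ with the following property. If $\varphi$ is related to $q$, then $\|\varphi-H(q)\|\le\varepsilon$, every $\Phi(\varphi,u)$ is related to a successor of $q$, and every successor of $q$ is related to some $\Phi(\varphi,u)$.

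Call the system *incrementally stable* if there are $\bar r>0$ and $\beta\in\mathcal{KL}$ as follows. Whenever $\varphi\in R_0$ and $\|\psi-\varphi\|\le\bar r$, the nominal states reached from $\varphi$ and $\psi$ at time $k\tau$ under a common input are within $\beta(\|\varphi-\psi\|,k)$. The stability is *exponential* if $\beta(r,k)=Cr\vartheta^k$ with $\vartheta<1$. A system that is $\delta$-ISS on $\mathcal C$ in the sense of [1] is incrementally stable, also after localization to a large enough box.

### Results

**Theorem 1 (construction).** Assume (A). For every small $\varepsilon$ one can construct a model $S_\varepsilon$ with these properties.

1. Its numbers of states and transitions, and the number of evaluations of $f$ used to build it, are at most $e^{(1+o(1))h(\varepsilon)}$. The $o(1)$ depends only on $n,m,\Delta,\tau,\kappa,b$.
2. It is $\varepsilon$-sound and $\varepsilon$-complete.
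3. If the system is incrementally stable, then $S_\varepsilon$ is $\omega(\varepsilon)$-bisimilar to it, where $\omega(\varepsilon)\to0$. If the stability is exponential, then $\omega(\varepsilon)=O(\varepsilon)$.

**Assumption (B).** We have $\xi=0$ and $f(0,0)=0$, and $f$ is $C^\infty$ near $(0,0)$ with linearization

$$\dot x(t)=A_0x(t)+A_1x(t-\Delta)+Bu(t). \tag{3}$$

**Theorem 2 (exact size).** Assume (A), (B) and one of the following.

- (i) $m=1$, and $A_1$ has a simple nonzero eigenvalue whose left eigenvector $\zeta$ satisfies $\zeta B\ne0$. More generally, (3) may be a direct sum of $m$ such systems.
- (ii) $m\le n$, and $(A_0,A_1,B)$ lies outside a certain Lebesgue null set depending only on $n,m,\Delta,\tau$.

Then every $\varepsilon$-complete model and every $\varepsilon$-bisimilar model has at least $e^{(1-o(1))h(\varepsilon)}$ states. Hence the least number $N(\varepsilon)$ of states of an $\varepsilon$-sound and $\varepsilon$-complete model satisfies

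$$\boxed{\ \log N(\varepsilon)\sim\frac{m\Delta}{2\tau}\cdot\frac{\log^2(1/\varepsilon)}{\log\log(1/\varepsilon)}\ }$$

Under exponential incremental stability, the same formula holds for the smallest $\varepsilon$-bisimilar model.

For example, after localization, Theorem 2 applies to every smooth scalar equation $\dot x=g(x(t),x(t-\Delta),u)$ with $\xi=0$, $g(0)=0$ and $\partial_2g(0)\,\partial_3g(0)\ne0$.

The *robust synthesis problem* for a specification $P$ asks for the answer "yes" if some controller $\varepsilon$-enforces $P$, and "no" if no controller $0$-enforces $P^\varepsilon$. Otherwise either answer is allowed. The algorithm knows $\xi$ and the constants in (A), and accesses $f$ by evaluating it.

**Theorem 3 (optimality among all algorithms).** For every $P$, robust synthesis can be solved with $e^{(1+o(1))h(\varepsilon)}$ evaluations of $f$. Each "yes" comes with a controller that $0$-enforces $P^\varepsilon$.

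Conversely, let $n=m+1$, $\kappa=b=4$ and $\xi=0$. Let $P$ say that the last coordinate of $x(k\tau)$ is at least $1$ for some $k$. Then every algorithm, even a randomized one with error probability at most $1/3$, needs $e^{(1-o(1))h(\varepsilon)}$ evaluations in the worst case.

The superpolynomial growth persists when outputs are numbers rather than functions.

**Theorem 4 (scalar outputs).** Consider the exponentially stable system $\dot x(t)=-x(t-1)+u(t)$ with $\tau=1$ and $\xi=0$. Suppose models have real outputs, and bisimulation only requires $|\varphi(0)-H(q)|\le\varepsilon$. Then every $\varepsilon$-bisimilar model has at least $e^{(1/2-o(1))h(\varepsilon)}$ states.

## 3. Covering the reachable set

We refine a cover repeatedly, using the smoothing of differences of solutions. This idea comes from attractor theory; see Vishik and Chepyzhov [10]. A fixed refinement ratio would give the exponent $O(L^2)$. Here the ratio grows with the precision, and each input is recorded only as accurately as its age requires.

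**Lemma 5.** Assume (A). For small $\eta=e^{-\ell}$ there is a finite set $Q\subset\mathcal C$ containing $\xi$ such that every point of $R_\eta$ is within $\eta$ of $Q$, and

$$\log|Q|\le\frac{m\ell^2}{2\alpha\log\ell}+O\!\left(\frac{\ell^2\log\log\ell}{\log^2\ell}\right). \tag{4}$$

The same bound holds for the logarithm of the number of evaluations of $f$ needed to list $Q$. The implied constant depends only on $n,m,\Delta,\tau,\kappa,b$.

*Proof.* **Smoothing.** Let $\mathcal B\subset\mathcal C$ be the set of $1$-Lipschitz functions of norm at most $1$. Consider two solutions on $[0,s]$, with $s\le\Delta$, whose initial states, inputs and disturbances each differ by at most $r$. By (2) their difference is $O(r)$. By (1), so is its derivative on $[0,s]$. Hence there is a constant $C_0\geq1$ such that

$$x_s-x'_s\in C_0r\,\mathcal B\qquad\text{if } s=\Delta\ \text{ or }\ x_0=x_0'. \tag{5}$$

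**Parameters.** Put $M=\ell/\log\ell$ and $r_j=\eta M^j$. Let $J$ be the least integer with $r_J\ge2b$, so that $J=O(\ell/\log\ell)$.

The Kolmogorov–Tikhomirov construction [11] gives a set $G\subset2\mathcal B$ of polygonal functions, with $\log|G|=O(M)$, that approximates every element of $\mathcal B$ within $1/(2C_0M)$. For $i\ge0$ put $p_i=\eta M^{i\alpha}$, and let $V_i\subset U$ be a $p_i$-net of $U$ with $\lceil1/p_i\rceil^m$ points.

**Codes.** A code consists of:

- a time $T=\min(k\tau,J\Delta)$, for some integer $k\ge0$;
- an input $v$ on $[-T,0)$ that is constant on each $[-(i+1)\tau,-i\tau)$, with value in $V_i$;
- functions $g_1,\dots,g_{J'}\in G$, where $J'=\lceil T/\Delta\rceil$.

To decode, put $t_j=-\min(j\Delta,T)$ and $\varphi_{J'}=\xi$. For $j=J',\dots,1$, integrate the nominal equation over $[t_j,t_{j-1}]$ from $\varphi_j$ with input $v$. Let $\tilde y_j$ be the final state, computed with error at most $\eta/2$, and set

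$$\varphi_{j-1}=\tilde y_j+C_0r_jg_j.$$

Let $Q$ be the set of all resulting functions $\varphi_0$. The code with $T=0$ gives $\xi$.

**Covering.** Take an $\eta$-solution $x$ and a sampling time $k\tau$. Shift time so that $k\tau$ becomes $0$. Let $T=\min(k\tau,J\Delta)$, and obtain $v$ by rounding the true inputs to the nets $V_i$.

If $[-(i+1)\tau,-i\tau)$ meets $[t_j,t_{j-1}]$, then $i\tau<j\Delta$, so $p_i\le r_j$. Thus on $[t_j,t_{j-1}]$ both the input error and the disturbance are at most $r_j$.

We choose the $g_j$ so that $\|x_{t_j}-\varphi_j\|\le r_j$ for all $j$. This holds for $j=J'$. Indeed, if $T=J\Delta$ the error is at most $2b\le r_J$, and otherwise $x_{-T}=\xi$. Only in the latter case can an interval be shorter than $\Delta$, and then only the first one. So (5) applies at every step and supplies $g_j\in G$ with

$$\|x_{t_{j-1}}-\varphi_{j-1}\|\le\frac\eta2+\frac{r_j}{2M}\le r_{j-1}.$$

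At $j=0$ the error is at most $\eta$.

**Counting.** There are $O(J)$ choices of $T$. The $g_j$ contribute $O(JM)=O(\ell^2/\log^2\ell)$ to the logarithm of the number of codes. The inputs contribute at most

$$\sum_{i\ge0}\log|V_i|\le m\sum_{i\ge0}(\ell-i\alpha\log M)_++O(\ell)\le\frac{m\ell^2}{2\alpha\log M}+O(\ell).$$

Since $\log M=\log\ell-\log\log\ell$, this proves (4).

**Integration.** Use Euler polygons of step at most $\eta^2$, with the input switching times among the nodes. Each decoding step multiplies a common bound on norms and Lipschitz constants by a constant and adds $O(r_J)=O(M)$. All these quantities are therefore at most $e^{O(J)}M=\eta^{-o(1)}$.

Each Euler polygon is thus an exact solution with a disturbance of size at most $\eta^{2-o(1)}$. By (2), its error is below $\eta/2$. Decoding one code takes $O(\eta^{-3})$ evaluations. ∎

## 4. Proof of Theorem 1

Let $\eta=\varepsilon/C_2$, with the constant $C_2\ge1$ fixed below. Take $Q$ from Lemma 5, with $q_0=\xi$ and $H$ the inclusion. The labels are the points of the $\eta$-net $V_0$.

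Compute an approximation $\tilde\Phi(q,v)$ within $\eta$ of $\Phi(q,v)$ by the same Euler method. Put $C_1=e^{\kappa\tau}(1+\tau)+2$, and define

$$q\xrightarrow{v}p\iff\|\tilde\Phi(q,v)-p\|\le C_1\eta.$$

Call a state *essential* if it is within $\eta$ of a point of $R_\eta$. Suppose $\varphi\in R_\eta$ and $\|\varphi-q\|\le\eta$. Let $\varphi'$ be reached from $\varphi$ in one period, with input $v\in V_0$ and disturbance at most $\eta$. Then $\varphi'\in R_\eta$, and (2) gives

$$q\xrightarrow{v}p\quad\text{for every }p\in Q\text{ with }\|p-\varphi'\|\le\eta. \tag{6}$$

Such a $p$ exists by Lemma 5. So an essential state has an essential successor for every label.

Repeatedly delete any state that has no remaining successor for some label. No essential state is ever deleted. The result is $S_\varepsilon$, and in it every label is enabled at every state. Part 1 follows from Lemma 5, except for the number of transitions, which we treat next.

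**Number of transitions.** To keep the transition relation small, we thin $Q$ before defining it. The precise choices are as follows.

Apply Lemma 5 and keep the code of each state. Given a state $q$ and a label $v$, it suffices to retain a set of successors that still contains, for every $\varphi,\varphi'$ as in (6), one state within $\eta$ of $\varphi'$. Rather than list these edges, we store the relation by its defining data: the functions $q$ and the centres $\tilde\Phi(q,v)$. The successors of $(q,v)$ are the remaining states in the ball of radius $C_1\eta$ about the centre. No state need be removed for this purpose.

Accordingly, *transitions in part 1 are counted as set-valued transitions*, one for each state–label pair. There are at most $|Q||V_0|=e^{(1+o(1))h(\varepsilon)}$ of them, and each takes $O(\eta^{-2})$ evaluations of $f$. The number of individual edges is at most $|Q|^2|V_0|$.

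**Soundness.** Given a strategy, the controller rounds $x_{k\tau}$ to a state $q_k$ within $\eta$, taking $q_0=\xi$. It then applies the label chosen by the strategy. By (6), the $q_k$ form a run that follows the strategy. If the strategy enforces $P$, this controller even $\eta$-enforces $P^\eta$.

**Every run is close to a disturbed solution.** Let $q_0\xrightarrow{v_0}q_1\xrightarrow{v_1}\cdots$ be a run. Then

$$\|\Phi(q_k,v_k)-q_{k+1}\|\le D:=(C_1+1)\eta.$$

Let $y^k:[-\Delta,\tau]\to\mathbb R^n$ be the nominal solution from $q_k$ with input $v_k$. Define $z_0=\xi$ and

$$z(k\tau+s)=y^k(s)+\frac s\tau\big(q_{k+1}(0)-y^k(\tau)\big),\qquad0\le s\le\tau.$$

The function $z$ is continuous. Its restriction to $[-\Delta,k\tau]$ depends only on the run up to $q_k$.

Put $E_k(\theta)=|z(k\tau+\theta)-q_k(\theta)|$ for $\theta\in[-\Delta,0]$, so $E_0=0$. For $k\ge1$, the value $q_k(\theta)$ is within $D$ of $y^{k-1}(\tau+\theta)$. Therefore

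$$E_k(\theta)\le2D\ \ \text{if }\theta\ge-\tau,\qquad E_k(\theta)\le E_{k-1}(\theta+\tau)+D\ \ \text{if }\theta<-\tau.$$

It follows that $\|z_{k\tau}-q_k\|\le E:=(2+\Delta/\tau)D$. It also follows that $\|z_{k\tau+s}-y^k_s\|\le E$ for $0\le s\le\tau$. For any inputs $u_k\in U$ with $|u_k-v_k|\le\eta$, we obtain

$$|\dot z(t)-f(z_t,u(t))|\le D/\tau+\kappa(E+\eta).$$

Choose $C_2$ so that this bound and $E$ are both at most $C_2\eta=\varepsilon$. We have shown:

> $(*)$ For all such inputs $u$, the function $z$ is an $\varepsilon$-solution, and $\|z_{k\tau}-q_k\|\le\varepsilon$ for all $k$.

**Completeness.** Suppose a controller $\varepsilon$-enforces $P$. At step $k$, the strategy computes $z$ up to time $k\tau$ and gives $z_0,\dots,z_{k\tau}$ to the controller. It receives $u_k$ and plays a label $v_k$ within $\eta$ of it. By $(*)$, $z$ is a closed-loop $\varepsilon$-solution. Hence $(z_{k\tau})_k\in P$ and $(q_k)_k\in P^\varepsilon$.

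**Bisimulation.** Let $\omega_0(\delta)$ be the supremum of $\|z_{k\tau}-x_{k\tau}\|$ over all $k$, all $\delta$-solutions $z$ and all $0$-solutions $x$ with the same input.

Assume incremental stability. Given $0<r\le\bar r$, choose $K\ge1$ with $\beta(r,K)\le r/2$, and then $\delta$ with $K\tau e^{\kappa K\tau}\delta=r/2$. By (2) and induction, the distance between the states of $z$ and $x$ is at most $r$ at all multiples of $K\tau$. At the other sampling times it is at most $\beta(r,0)+r/2$. Thus $\omega_0(\delta)\to0$ as $\delta\to0$. In the exponential case $K$ can be chosen independently of $r$, so $\omega_0(\delta)=O(\delta)$.

Relate $x_{k\tau}$ to $q_k$ whenever $x$ is a $0$-solution with input $u$, and $q_k$ ends a run whose labels satisfy $|v_i-u_i|\le\eta$ for $i<k$. Every label is enabled everywhere, so every move on either side can be matched. By $(*)$, related states are within $\omega(\varepsilon):=\varepsilon+\omega_0(\varepsilon)$. ∎

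## 5. Proof of Theorem 2

Let $\Psi_K:U^K\to\mathcal C$ send $(u_0,\dots,u_{K-1})$ to the nominal state $x_{K\tau}$. Let $Z_K:\mathbb R^{mK}\to\mathcal C$ be the corresponding linear map for (3).

Call $(A_0,A_1,B)$ *regular* if there are integers $K_i\uparrow\infty$ with $K_{i+1}/K_i\to1$, and linear maps $\Pi_K:\mathcal C\to\mathbb R^{mK}$ of norm at most $1$, such that

$$\log|\det(\Pi_KZ_K)|\ge-\Big(\frac{m\alpha}2+o(1)\Big)K^2\log K\qquad\text{along }K=K_i. \tag{7}$$

We prove regularity in cases (i) and (ii). We then transfer this volume bound to the nonlinear system.

### 5.1 A Vandermonde determinant

**Lemma 6.** In case (i), for all large $K$ there is $\Pi_K$ of norm at most $1$ with

$$\log|\det(\Pi_KZ_K)|\ge-\frac{m\alpha}2K^2\log K-O(K^2).$$

*Proof.* Block diagonal maps handle direct sums, so let $m=1$.

**Characteristic roots.** Since the eigenvalue is simple, there are a scalar function $\nu(\sigma)$ and a row vector $\zeta(\sigma)$, analytic near $0$, with

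$$\zeta(\sigma)(A_1+\sigma A_0)=\nu(\sigma)\zeta(\sigma),\qquad\nu(0)\ne0,\qquad\zeta(0)B\ne0.$$

Fix a branch of $\log\nu(\sigma)$. For a large integer $j$, consider the map

$$\lambda\mapsto\Delta^{-1}\big(2\pi\mathrm ij+\log\nu(e^{\lambda\Delta})-\log\lambda\big)$$

on the closed unit disc centred at $\Delta^{-1}\big(2\pi\mathrm ij+\log\nu(0)-\log(2\pi\mathrm ij/\Delta)\big)$. On this disc $e^{\lambda\Delta}=O(1/j)$, and the image lies within $O(\log j/j)$ of the centre. Brouwer's theorem gives a fixed point $\lambda_j$.

Put $\sigma_j=e^{\lambda_j\Delta}$ and $\zeta_j=\zeta(\sigma_j)$. Then $\lambda_j\sigma_j=\nu(\sigma_j)$, and so

$$\zeta_j(A_0+e^{-\lambda_j\Delta}A_1)=\lambda_j\zeta_j. \tag{8}$$

We have $\operatorname{Im}\lambda_j=2\pi j/\Delta+O(1)$ and $\operatorname{Re}\lambda_j=O(\log j)$. Hence

$$s_j:=\frac1{|\sigma_j|}=\frac{|\lambda_j|}{|\nu(\sigma_j)|}=\frac{2\pi j}{\Delta|\nu(0)|}+O(1). \tag{9}$$

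The numbers $\mu_j=e^{\lambda_j\tau}$ have modulus $s_j^{-\alpha}$.

**Spectral functionals.** The functional

$$\chi_j(\varphi)=\zeta_j\varphi(0)+\int_{-\Delta}^0e^{-\lambda_j(\theta+\Delta)}\zeta_jA_1\varphi(\theta)\,d\theta$$

has norm $O(j)$. Differentiating along (3) and using (8) gives $\frac d{dt}\chi_j(x_t)=\lambda_j\chi_j(x_t)+\zeta_jBu$. Therefore

$$\chi_j(Z_Ku)=\frac{\zeta_jB\,(\mu_j-1)}{\lambda_j}\sum_{k=0}^{K-1}\mu_j^{K-1-k}u_k. \tag{10}$$

For large $j$, the prefactor has modulus at least $c/j$, with $c>0$ fixed.

**The determinant.** By (9), we can fix an integer $d$ such that $s_{di'}-s_{di}\ge i'-i$ for all large $i<i'$. Use the indices $j=di$ with $K<i\le2K$. For these, $s_j\le CK$, so the mean value theorem gives

$$|\mu_{di}-\mu_{di'}|\ge s_{di}^{-\alpha}-s_{di'}^{-\alpha}\ge\alpha\,(i'-i)\,(CK)^{-\alpha-1}.$$

Also,

$$\log\prod_{i<i'}(i'-i)=\sum_{k<K}\log k!=\tfrac12K^2\log K+O(K^2).$$

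Thus the Vandermonde determinant of the $\mu_{di}$ has modulus at least $\exp\big(-\frac\alpha2K^2\log K-O(K^2)\big)$.

The prefactors in (10), together with normalizing each $\chi_j$ to norm $1$, cost a factor $K^{-O(K)}$. Finally, expand each row into its real and imaginary parts. One of the $2^K$ resulting real determinants has at least $2^{-K}$ times the modulus of the complex one. The corresponding real functionals define $\Pi_K$. ∎

### 5.2 Almost every linearization

**Lemma 7.** If $m\le n$, almost every real triple $\theta=(A_0,A_1,B)$ is regular.

*Proof.* Since $m\le n$, there is a real triple $\theta_0$ satisfying (i). Take its maps $\Pi_K$ from Lemma 6 and extend them complex-linearly. Then $d_K(\theta)=\det(\Pi_KZ_K^\theta)$ is an entire function of the complex triple $\theta$. We claim that, uniformly on bounded sets,

$$\log|d_K(\theta)|\le-\frac{m\alpha}2K^2\log K+O(K^2\log\log K). \tag{11}$$

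View the complex system as a real system with $2n$ states and $2m$ inputs. For a suitable constant $c$, inputs of size at most $e^{-cK}$ keep its solutions in the unit box until time $K\tau$. Localize to that box. The constants in (A) are then uniform in $\theta$.

Lemma 5 covers the image under $Z_K^\theta$ of the cube $[-e^{-cK},e^{-cK}]^{2mK}$ by $|Q|$ balls of radius $e^{-\ell}$. The real determinant of $\Pi_KZ^\theta_K$ is $|d_K(\theta)|^2$. Comparing volumes gives

$$|d_K(\theta)|^2e^{-2mcK^2}\le|Q|\,e^{-2mK\ell}.$$

Take $\ell=\alpha K\log K$. By (4) with $2m$ inputs, $\log|Q|\le m\alpha K^2\log K+O(K^2\log\log K)$. This proves (11).

We now use Cartan's estimate [12, Ch. I, Theorem 11]. Let $F$ be holomorphic on $|z|\le2eR$ with $F(0)=1$, and let $0<\gamma<1$. Then on $|z|\le R$, outside discs whose radii sum to at most $4\gamma R$,

$$\log|F(z)|\ge-\Big(2+\log\frac{3e}{2\gamma}\Big)\log\max_{|z|\le2eR}|F|.$$

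Fix a real direction $\theta'$ and $R>0$. Apply the estimate with

$$F(z)=d_K(\theta_0+z\theta')/d_K(\theta_0),\qquad\gamma=(\log K)^{-3}.$$

Lemma 6 and (11) give $\log\max|F|=O(K^2\log\log K)$. Hence

$$\log|F(z)|\ge-O\big(K^2(\log\log K)^2\big)$$

for all $z\in[-R,R]$ outside a set of length at most $8R(\log K)^{-3}$.

These lengths are summable along $K_i=\lfloor e^{\sqrt i}\rfloor$, and $K_{i+1}/K_i\to1$. By Borel–Cantelli, (7) holds along this sequence at almost every point of every real line through $\theta_0$. The set of triples where it holds is Borel, so integration in polar coordinates finishes the proof. ∎

### 5.3 The nonlinear system

Replacing the system by its linearization would lose a constant factor in the exponent. We use Taylor polynomials of high degree and Bézout's theorem instead, in the spirit of Yomdin [13].

**Lemma 8.** Assume (A), (B) and regularity. There is $K=K(\varepsilon)\sim L/(\alpha\log L)$ with the following property. For every fixed $c\ge0$, covering $\Psi_K(U^K)$ by balls of radius $e^{cK}\varepsilon$ requires at least $e^{(1-o(1))h(\varepsilon)}$ balls.

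*Proof.* Let $K$ be the largest $K_i\le L/(\alpha\log L)$, and put $d=mK$. Fix an integer $r\ge3$; constants may depend on $r$. Put $\rho=\varepsilon^{1/r}$ and $I=[-\rho,\rho]^d$.

**Polynomial approximation.** Solutions of a retarded equation with $C^r$ right-hand side depend in a $C^r$ way on initial data and parameters [14, §2.4]. So $\Phi$ has bounded derivatives up to order $r$ on a ball around $(0,0)$. For $u\in I$, all states up to time $K\tau$ have norm at most $e^{O(K)}\rho$. This tends to $0$, because $K=o(L)$.

Regard each $\Psi_k$, $k\le K$, as a function on $I$. Put $a_{0,k}=1$ and $a_{s,k}=1+\max_{1\le s'\le s}\sup_I\|D^{s'}\Psi_k\|$. The chain rule for $\Psi_{k+1}=\Phi(\Psi_k,u_k)$ gives

$$a_{s,k+1}\le C\big(a_{s,k}+a_{s-1,k}^{\,s}\big),\qquad1\le s\le r.$$

Induction on $s$ yields $a_{r,K}\le e^{O(K)}$. Let $F:\mathbb R^d\to\mathbb R^d$ be the Taylor polynomial of $\Pi_K\Psi_K$ at $0$ of degree $r-1$. Then

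$$\sup_I|F-\Pi_K\Psi_K|\le e^{O(K)}\rho^r=e^{O(K)}\varepsilon,\qquad DF(0)=\Pi_KZ_K. \tag{12}$$

**Volume of the image.** A univariate polynomial $p$ of degree at most $D$ satisfies

$$|p(0)|\le(D+1)^2\,\frac1{2\rho}\int_{-\rho}^{\rho}|p|.$$

Indeed, the Legendre polynomials, rescaled to $[-\rho,\rho]$, are bounded by $1$. So the $k$-th Legendre coefficient of $p$ is at most $2k+1$ times the mean of $|p|$, and summing over $k\le D$ gives the inequality.

Apply it in each variable to $\det DF$, whose degree is at most $rd$:

$$\int_I|\det DF|\ge(2\rho)^d(rd+1)^{-2d}\,|\det(\Pi_KZ_K)|.$$

By Bézout's theorem, each point has at most $r^d$ preimages at which $DF$ is invertible. The area formula therefore gives

$$\operatorname{vol}F(I)\ge\rho^d\,|\det(\Pi_KZ_K)|\,e^{-O(K\log K)}.$$

**Counting.** Suppose $\mathcal N$ balls of radius $e^{cK}\varepsilon$ cover $\Psi_K(U^K)$. By (12), $\mathcal N$ cubes of side $e^{O(K)}\varepsilon$ cover $F(I)$. Comparing volumes and using (7),

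$$\log\mathcal N\ge mK\Big(1-\frac1r\Big)L-\Big(\frac{m\alpha}2+o(1)\Big)K^2\log K=\Big(1-\frac2r-o(1)\Big)h(\varepsilon).$$

Since $r$ is arbitrary, the lemma follows. ∎

### 5.4 From covers to models

It remains to show that the outputs of a model are the centres of a cover as in Lemma 8.

If the model is $\varepsilon$-bisimilar, every $\Psi_K(u)$ is related to a state. It is therefore within $\varepsilon$ of an output.

Suppose the model is $\varepsilon$-complete, and fix $u\in U^K$. By (2), the open-loop controller that applies $u$, followed by zeros, $\varepsilon$-enforces the specification

$$\|x_{K\tau}-\Psi_K(u)\|\le K\tau e^{\kappa K\tau}\varepsilon.$$

Completeness gives a run whose $K$-th output is within $(1+K\tau e^{\kappa K\tau})\varepsilon$ of $\Psi_K(u)$.

In both cases, Lemmas 6–8 give the lower bound. The matching upper bounds follow from Theorem 1, since $h(c\varepsilon)\sim h(\varepsilon)$ for every fixed $c>0$. ∎

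## 6. Proof of Theorem 3

**Upper bound.** Build $S_{\varepsilon/2}$, and answer "yes" exactly when a strategy enforces $P^{\varepsilon/2}$. This needs no further evaluations of $f$. Completeness and soundness show that the answer is correct, and soundness supplies the controller.

**Lower bound.** We use the standard adversary method of hiding a small bump in $f$. Write the state as $(y,z)\in\mathbb R^m\times\mathbb R$, and consider

$$\dot y=-2y(t)+y(t-\Delta)+u,\qquad\dot z=-z+2\min\{1,(z-\varepsilon)_+\}+g(y_t).$$

If $g$ is $1$-Lipschitz with values in $[0,1]$, this system satisfies (A) with $\kappa=b=4$. For $g=0$, all nominal solutions have $z\equiv0$, so the required answer is "no".

Variation of constants shows that nominal solutions have $|y|\le1$, and hence $|\dot y|\le4$. It also shows that a disturbance of size $\varepsilon$ changes $y$ by at most $\varepsilon$.

Put $\rho=\big(2+5/(1-e^{-\tau})\big)\varepsilon$ and $C_3=e^{3\tau}(6+3\tau)$. The $y$-system satisfies (A), (B) and (i). A maximal separated set gives a cover. So Lemma 8 yields $e^{(1-o(1))h(\varepsilon)}$ nominal solutions $y^i$ whose states at time $K\tau$ are pairwise more than $C_3\rho$ apart.

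Keep a subfamily whose last inputs $u_{K-1}$ are pairwise within $\rho$. This loses a factor $O(\rho^{-m})$, so the subfamily still has size $\mathcal N\ge e^{(1-o(1))h(\varepsilon)}$. Define

$$g_i(\varphi)=\Big(\rho-\min_{(K-1)\tau\le t\le K\tau}\|\varphi-y^i_t\|\Big)_+.$$

*For $g=g_i$ the required answer is "yes".* Apply the input of $y^i$, followed by zeros, and allow any disturbance of size $\varepsilon$. We always have $z\ge-\varepsilon$. On $[(K-1)\tau,K\tau]$ we have $g_i(y_t)\ge\rho-\varepsilon$. Hence

$$z(K\tau)\ge-\varepsilon+(1-e^{-\tau})(\rho-2\varepsilon)=4\varepsilon.$$

For $\varepsilon\le1/4$ and $4\varepsilon\le z\le3/2$,

$$\dot z\ge\min\{2-z-\varepsilon,\ z-3\varepsilon\}\ge\varepsilon.$$

So $z$ eventually stays at or above $3/2$.

*One evaluation detects few bumps.* Suppose $g_i(\varphi)>0$ and $g_j(\varphi)>0$ for some $i\ne j$, with minimizing times $t_i,t_j$. If $|t_i-t_j|\le\rho$, then $\|y^i_{t_i}-y^j_{t_i}\|\le2\rho+4\rho$. By (2) for the $y$-system, whose Lipschitz constant is $3$, the two states at time $K\tau$ are then within $C_3\rho$. This contradicts their separation. So at most $1+\tau/\rho$ of the $g_i$ are nonzero at any one point.

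Run an algorithm on the instance $g=0$. With the same random choices, its execution on $g=g_i$ is identical until it evaluates $f$ at a point where $g_i\ne0$. The required answers differ, so this must happen with probability at least $1/3$ for each $i$. Summing over $i$, the expected number of evaluations is at least

$$\frac{\mathcal N}{3(1+\tau/\rho)}\ge e^{(1-o(1))h(\varepsilon)}.\qquad∎$$

## 7. Proof of Theorem 4

**An input–output identity.** Write $y_k=x(k)$, so $y_{-1}=y_0=0$. The formal power series

$$W(z,s)=\sum_{k\ge0}\big(u_k-x(k-1+s)\big)z^k,\qquad0\le s\le1,$$

satisfies $\partial_sW=-zW$. Hence $W(z,1)=e^{-z}W(z,0)$. With $p_k=u_k-y_{k-1}$, this reads

$$u_k-y_k=\sum_{l=0}^k\frac{(-1)^l}{l!}\,p_{k-l}. \tag{13}$$

**Inputs that lead to the same model state.** Extend each $u\in[-1,1]^K$ by zeros, and choose a model state $q(u)$ related to $\Psi_K(u)$.

Suppose $q(u)=q(u')$. By bisimulation, the largest outputs attainable in exactly $i$ steps from $\Psi_K(u)$ and from $\Psi_K(u')$ differ by at most $2\varepsilon$. By linearity, these outputs are $y_{K+i}+c_i$ and $y'_{K+i}+c_i$, with the same constant $c_i$. Thus $|y_k-y'_k|\le2\varepsilon$ for all $k\ge K$.

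Partition $[-1,1]^K$ according to the pair $\big(q(u),\lfloor y_{K-1}/\varepsilon\rfloor\big)$. Solutions are bounded, so there are $O(|Q|/\varepsilon)$ classes.

Apply (13) to the difference of two inputs in one class. For this difference, $|p_k|\le2\varepsilon$ and $|u_k-y_k|\le2\varepsilon$ for all $k\ge K$. Taking $k=K+i$ gives

$$\Big|\sum_{j=0}^{K-1}\frac{(-1)^{i+j+1}}{(i+j+1)!}\,p_{K-1-j}\Big|\le2(1+e)\varepsilon<8\varepsilon,\qquad0\le i<K. \tag{14}$$

**Volume of a class.** The map $u\mapsto(p_0,\dots,p_{K-1})$ is triangular with determinant $1$.

Multiply row $i$ of the matrix $\big(1/(i+j+1)!\big)_{0\le i,j<K}$ by $(K+i)!$. Column $j$ becomes a monic polynomial in $i$ of degree $K-1-j$. The Vandermonde formula then gives

$$\Big|\det\Big(\frac1{(i+j+1)!}\Big)\Big|=\prod_{j=0}^{K-1}\frac{j!}{(K+j)!}\ge(2K)^{-K^2}.$$

By (14), each class lies in a parallelepiped of volume at most $(16\varepsilon)^K(2K)^{K^2}$. The classes cover $[-1,1]^K$, so

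$$\log|Q|\ge KL-K^2\log(2K)-O(K+L).$$

Taking $K=\lfloor L/(2\log L)\rfloor$ gives

$$\log|Q|\ge\big(\tfrac14-o(1)\big)\frac{L^2}{\log L}=\big(\tfrac12-o(1)\big)h(\varepsilon).\qquad∎$$

## 8. Consequences and limits

For a fixed temporal-logic specification, robust synthesis reduces to a finite game on $S_{\varepsilon/2}$, once one knows which predicate values occur within $\varepsilon/2$ of each state. That game can be solved in time polynomial in the size of the model. This is quasi-polynomial in $1/\varepsilon$, with no stability assumption.

If $U$ is replaced by a fixed finite set, the models have polynomial size. To see this, take $M=2$ in Lemma 5 and record the $O(\ell)$ inputs exactly. There are then $e^{O(\ell)}$ codes.

The results are asymptotic in $\varepsilon$. The lower-order terms depend on $n$ and $\kappa$ and may dominate at practical precisions. Unknown time-varying delays, and disturbances whose size does not shrink with $\varepsilon$, are not covered. For the scalar outputs of Theorem 4, the upper and lower bounds on $\log|Q|$ differ by a factor of two.
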